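\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bfmu{\boldsymbol{\mu}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fm{\mathfrak{m}}
\newcommand\bk{\bar{\kappa}}
\newcommand\eps{\varepsilon}
\renewcommand\div{{\rm div}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\gr{gr}
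\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Tr{Tr}

\numberwithin{equation}{section}

\title{Wild ramification of equivariantly normal\\
varieties in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be any finite group scheme, and $X$ a $G$-normal variety of
any dimension. We describe the quotient morphism along a divisor by
means of a family of degenerations, and deduce a Hurwitz formula for
its dualizing sheaf. This removes the assumption of linear
reductivity from a formula of Brion. The wild term is given by
the exponents of certain inseparable isogenies. It is not determined
by the ramification filtration, and we find exactly when it reduces
to Hilbert's formula.
\end{abstract}

\section{Introduction}
\label{sec:int}

In characteristic $p>0$, an action of a finite group scheme $G$
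may fail to extend to the normalization. For this reason, Brion
introduced in \cite{Br24} the \emph{$G$-normal} varieties: those
$G$-varieties $X$ for which every finite birational equivariant
morphism $X'\to X$ is an isomorphism. In \cite{Br}, he studied
their quotient morphisms $\pi:X\to Y=X/G$ in codimension $1$,
for faithful actions. If $G$ is diagonalizable, then the stabilizers
of divisors are cyclic, and $X$ is locally a cyclic cover of a torsor
(Theorems 1 and 6.2 there). If $G$ is linearly reductive, then the
dualizing sheaf $\omega_\pi$ has a canonical section which vanishes to
order $e-1$ along each orbit of divisors with ramification index $e$
(Theorems 2, 7.4 and 9.1 there).

The present paper deals with arbitrary $G$. The factorization into
a cyclic cover and a torsor is then lost (Example \ref{ex:fact}).
A more serious difficulty appears in dimension at least $2$, where
residue fields of divisors are imperfect. There Hilbert's formula
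for the different fails already for finite groups (see \cite{dS}),
and in fact no formula involving only $e$ and the ramification
subgroups can hold (Example \ref{ex:no}). We find the missing
invariants.

In this introduction the ground field $k$ is algebraically closed;
other fields are handled in Remark \ref{rem:field}. Let $X$ be
a $G$-normal variety of dimension $n$, and $h$ the order of the
generic stabilizer. Fix a prime divisor $D$ on $X$ with image $E$,
and let $\bk$ be an algebraic closure of $k(D)$. We have
$\pi^*(E)=e\;G\cdot D$ near the generic point of $D$, for some
integer $e=e(D)$. Let $H\subset G_{\bk}$ be the stabilizer of the
geometric generic point of $D$. It acts on the conormal line to
$G\cdot D$ via a character $\nu$, with kernel $U$.

For any rational $\rho>0$, we consider the polydisc of logarithmic
radius $\rho$ around the generic point of $Y$, relative to
the valuation defined by $E$. Its reduction is an affine space
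$\Theta_\rho=\bA^n_{\bk}$. The equivariantly normalized reduction of
its preimage in $X$ is a $G$-scheme $Z_\rho$, finite over
$\Theta_\rho$ and equipped with a base point. We denote by $H^\rho$
the stabilizer of that point. (The definitions are given in
Sections \ref{sec:tubes} and \ref{sec:local}.)

\begin{thm}\label{thm:local}
\begin{enumerate}
\item[{\rm (i)}] If the action is generically free, then $U$ is
unipotent. So $H$ is an extension of some $\bfmu_m$
by a unipotent group scheme.

\item[{\rm (ii)}] The morphism $Z_\rho\to\Theta_\rho$ factors as
$Z_\rho\stackrel{\varphi}{\longrightarrow}V_\rho
\stackrel{\psi}{\longrightarrow}\Theta_\rho$, where $\varphi$ is flat,
its geometric fibres are $G$-orbits, and $\psi$ is a purely
inseparable isogeny of smooth algebraic groups. We have
\[ \cO(\ker\psi)\simeq\bk[z_1,\ldots,z_n]/(z_1^{q_1},\ldots,z_n^{q_n}),
\qquad |H^\rho|=h\,q_1\cdots q_n, \]
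for unique powers $q_1\geq\cdots\geq q_n\geq1$ of $p$,
denoted by $q_i(\rho)$.

\item[{\rm (iii)}] The $H^\rho$ decrease with $\rho$. Both $H^\rho$
and the $q_i(\rho)$ are right continuous step functions with
finitely many jumps, all rational. For small $\rho$ we have
$H^\rho=U$; for large $\rho$, all $q_i(\rho)$ equal $1$.

\item[{\rm (iv)}] For all but finitely many $\rho$, there is
an equivariant isomorphism
$Z_\rho\simeq G_{\bk}/H^\rho\times\bA^n$ which identifies
$Z_\rho\to\Theta_\rho$ with
$(g,z)\mapsto(z_1^{q_1},\ldots,z_n^{q_n})$,
in suitable linear coordinates on $\Theta_\rho$.
\end{enumerate}
\end{thm}

So a wild quotient degenerates to a homogeneous space times
a product of $n$ inseparable cyclic covers. Their degrees
determine the dualizing sheaf:

\begin{thm}\label{thm:hurwitz}
Outside a closed $G$-stable subset of codimension at least $2$,
there are a canonical $G$-linearized invertible sheaf $\cL$ and
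a canonical equivariant map $s:\cL\to\omega_\pi$ with divisor
$\sum d(D)\;G\cdot D$ (one term for each orbit of prime divisors),
where
\begin{equation}\label{eqn:main}
d(D)=e-1+e\int_0^\infty\sum_{i=1}^n
\Big(1-\frac{1}{q_i(\rho)}\Big)\,d\rho .
\end{equation}
If the action is generically free, then $\cL$ is trivial as a sheaf,
and $s$ is the trace given by integration over $G$.
\end{thm}

For a faithful action of a linearly reductive $G$, the section $s$ is
that of \cite{Br}. Moreover, $U$ is trivial by Theorem
\ref{thm:local}, so that the integral vanishes and we recover
Brion's formula. For a finite group acting faithfully, $d(D)$ is the
exponent of the different.

To compare (\ref{eqn:main}) with Hilbert's formula, consider the
normal bundles to $G\cdot D$ and to $E$ at their generic points.
The quotient of the former by $G$ is purely inseparable over the
latter. Let $r\leq n$ be the minimal number of generators of
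the resulting extension of function fields.

\begin{cor}\label{cor:hilbert}
We have $d(D)=e-1$ if and only if $r=0$. For a generically free
action, this means that $H$ is linearly reductive.
If $r\geq1$, then
\[ \int_0^\infty\Big(1-\frac{h}{|H^\rho|}\Big)d\rho
\;\leq\;\frac{d(D)-e+1}{e}\;\leq\;
r\int_0^\infty\Big(1-\Big(\frac{h}{|H^\rho|}\Big)^{1/r}\Big)d\rho . \]
Equality holds on the left if and only if $r=1$.
The bound on the right is attained for every $r$.
\end{cor}

Equality on the left is Hilbert's formula, written in the upper
numbering (see \cite[Ch.~IV]{Serre}). It always holds for curves;
the point of Theorem \ref{thm:hurwitz} is the case $r\geq 2$,
where it seems to be new even for finite groups.

For Galois extensions, de Smit identified in \cite{dS} a correction
term to Hilbert's formula in the lower numbering. For non-reduced
groups, Zalamansky obtained a Riemann--Hurwitz formula in the
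infinitesimal diagonalizable case \cite{Za}, and Huang studied
the different of maximal models of torsors, following
Lewin-M\'en\'egaux \cite{Huang}. The trace defined by an integral
appears in \cite{CR}. Recent work on $G$-normal curves includes
a classification in the diagonalizable case \cite{MT}, and the
relation of unipotent stabilizers with wild fibres of elliptic
surfaces \cite{FMM}.

We borrow two ideas. Our polydiscs are the logarithmic tubular
neighborhoods of Abbes and Saito \cite{AS}, in the geometric form of
\cite{Saito}; for constant $G$, the group $H^\rho$ plays the role of
their $G_{\log}^{\rho+}$, and our translations replace the groupoid
structure used in \cite{Saito}. Computing a different from its slopes
along a path of valuations is familiar for covers of Berkovich
curves \cite{CTT}. The proofs below do not depend on these works.

Here is a plan of the paper. Section \ref{sec:div} gathers
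basic facts on divisors of $G$-normal varieties. In Section
\ref{sec:dual} we construct $s$ and express $d(D)$ via
a determinant. Section \ref{sec:tubes} introduces a family of
valuations, which is used in Section \ref{sec:local} to define and
describe $Z_\rho$. The proofs of the above results are completed in
Section \ref{sec:hurwitz}, and Section \ref{sec:ex} contains examples.

\section{Divisors on equivariantly normal varieties}
\label{sec:div}

Let $k$ be any field of characteristic $p>0$. As in \cite{Br},
varieties are geometrically integral, and $G$-varieties are
assumed to be covered by $G$-stable affine open subsets. We fix
a $G$-normal variety $X$ with quotient $\pi:X\to Y$, and set
\[ K=k(Y),\qquad L=k(X),\qquad N=[L:K]. \]
We use three results of \cite{Br24}: the variety $Y$ is normal
(Lem.~4.5); nonzero $G$-stable ideals of $\cO_X$ are invertible in
codimension $1$ (Thm.~4.12); and $\Spec(L\otimes_KL)$ is the quotient
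of $G_L$ by the generic stabilizer (Cor.~2.5). In particular,
$|G|=hN$.

Choose a basis $(b_j)$ of $\cO(G)$, and write the co-action on any
$G$-algebra as $\alpha^*(f)=\sum_jb_j\otimes\partial_jf$.
The $k$-span of the operators $\partial_j$ contains the identity
and is closed under composition. Also, $\partial_l(fg)$ is a
$k$-linear combination of the $(\partial_if)(\partial_jg)$.

Let $D\subset X$ be a prime divisor with image $E$. Then
$B=\cO_{Y,E}$ is a discrete valuation ring; denote by $v$ its
normalized valuation, by $y$ a uniformizer and by $\kappa$ the
residue field. The semi-local ring $A=\cO_{X,G\cdot D}$ is free of
rank $N$ over $B$. The ideal $I\subset A$ of $G\cdot D$ is its largest
proper $G$-stable ideal, and is principal. We define $H$, $\nu$ and
$U$ as in the introduction.

If $J\subset I$ is a nonzero $G$-stable ideal, then $I^{-1}J$ is
a $G$-stable ideal of smaller colength. So every nonzero $G$-stable
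ideal of $A$ is a power of $I$; in particular, $yA=I^e$.
Set $\ord(f)=m/e$ for $f\in I^m\setminus I^{m+1}$, $m\in\bZ$.
Also, let $w(f)$ be the minimum of the values at $f$ of the
extensions of $v$ to $L$.

A basis $(f_i)$ of a vector space over a valued field is
\emph{orthogonal} for a value function, if the value of any
$\sum a_if_i$ is the minimum of the values of the $a_if_i$.

\begin{lemma}\label{lem:dvr}
\begin{enumerate}
\item[{\rm (i)}] Every finite torsion-free equivariant $A$-module
is free.
\item[{\rm (ii)}] We have $\ord(f)=\min_jw(\partial_jf)$ for all
$f\in L$.
\item[{\rm (iii)}] There is a $B$-basis $u_1,\ldots,u_N$ of $A$,
orthogonal for $\ord$, such that $\sum\ord(u_i)=N(e-1)/2e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ generate $I$.

(i) Given such a module $Q$, the Fitting ideals of $Q/tQ$ over $A/I$
are $G$-stable, and hence are $0$ or $A/I$. So $Q/tQ$ is free over
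$A/I$. Since $t$ is a nonzerodivisor on $Q$ and lies in the Jacobson
radical, $Q$ is free.

(ii) Every extension of $v$ takes the value $1/e$ at $t$. So
$\min_jw(\partial_jf)\geq m/e$ for $f\in I^m$. Those $f\in I^m$ for
which the inequality is strict form a $G$-stable $A$-submodule
which does not contain $t^m$. It is thus contained in $I^{m+1}$.

(iii) Lift $\kappa$-bases of the $I^m/I^{m+1}$, where $0\leq m<e$;
each of these spaces has dimension $N/e$.
\end{proof}

We say that a nonzero $G$-algebra $Q$ is \emph{$G$-simple} if its only
$G$-stable ideals are $0$ and $Q$. A finite $G$-simple algebra over
an algebraically closed field is the coordinate ring of the orbit
of any of its points.

\begin{lemma}\label{lem:simple}
Let $Q$ be a $G$-simple algebra of finite dimension over a field of
invariants containing $k$. Then $Q^G$ is a field and
$\End_{Q^G}(Q)=\sum_jQ\,\partial_j$. The geometric fibres of
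$\Spec(Q)\to\Spec(Q^G)$ are orbits.
\end{lemma}

\begin{proof}
The algebra $\sum Q\,\partial_j$ acts irreducibly on $Q$ with
commutant $Q^G$, so we may apply the density theorem. The equality
persists under field extensions of $Q^G$; thus, the geometric fibres
are $G$-simple.
\end{proof}

Taking $Q=A/I$, we obtain $|H|=h\,e\,[(A/I)^G:\kappa]$. For instance,
$e=|H|$ for a generically free action on a curve over an
algebraically closed field.

\section{The relative dualizing sheaf}
\label{sec:dual}

The localization of $\omega_\pi$ is $\omega=\Hom_B(A,B)$,
a free $A$-module of rank $1$ by Lemma \ref{lem:dvr}.
The morphism $(g,x)\mapsto(g\cdot x,x)$ yields an injective
homomorphism
\[ A\otimes_BA\longrightarrow\cO(G)\otimes_kA. \]
It is equivariant for $G\times G$, acting on $G\times X$ via
$(g_1,g_2)\cdot(g,x)=(g_1gg_2^{-1},g_2\cdot x)$. We view both sides
as $A$-modules via the second factor, and write $(-)^\vee$ for
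the $A$-dual. Let $S$ be the subalgebra of those elements of
$\cO(G)\otimes A$ which are carried into $A\otimes_BA$ by some power
of $y$. It is stable under $G\times G$.

\begin{lemma}\label{lem:S}
The $A$-module $S$ is a free direct summand of $\cO(G)\otimes A$,
of rank $N$. Moreover, $\cO(G)\otimes A$ is faithfully flat over $S$,
and $S^\vee$ is an invertible $S$-module.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma \ref{lem:dvr} (i). So every
geometric fibre of $S$ is a subalgebra of some $\cO(G_\Omega)$, stable
under left translations. It is $G$-simple by lying over, and hence
of the form $\cO(G_\Omega/H')$. Thus, $\cO(G_\Omega)$ is faithfully
flat over this fibre, which is therefore Gorenstein. The other
assertions can be checked on fibres.
\end{proof}

Consider the composite map
\[ \theta:S^\vee\longrightarrow(A\otimes_BA)^\vee=\omega\otimes_BA
\longrightarrow\omega\otimes_{A,\alpha^*}S. \]
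It is linear over $A\otimes_BA$ and becomes bijective after inverting
$y$; hence it is $S$-linear. Base change along the counit $S\to A$
gives an equivariant map of invertible $A$-modules
\[ s:\cL=S^\vee\otimes_SA\longrightarrow\omega. \]
Its image is $I^d\omega$ for some integer $d=d(D)\geq0$.
The same definitions make sense for sheaves. They yield the map $s$
of Theorem \ref{thm:hurwitz}, on the preimage of an open subset of $Y$
containing all points of codimension $1$. This determines
$\omega_\pi$, since the latter satisfies $(S_2)$
\cite[Lem.~7.2]{Br}.

If the action is generically free, then $S=\cO(G)\otimes A$.
So $S^\vee$ is freely generated by a nonzero right invariant integral
$\int:\cO(G)\to k$. This trivializes $\cL$, and identifies $s$ with
$\Tr=(\int\otimes\,{\rm id})\circ\alpha^*\in\Hom_B(A,B)$. For constant
$G$ this is the usual trace. For linearly reductive $G$ it is the
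Reynolds operator used in \cite{Br}, up to a nonzero scalar.

\begin{proposition}\label{prop:det}
For every extension of $v$ to $L$, the least valuation of the
$N\times N$ minors of the matrix $(\partial_ju_i)$ is $Nd/2e$.
\end{proposition}

\begin{proof}
Choose a generator of $\omega$. This identifies $(A\otimes_BA)^\vee$
with $A\otimes_BA$, and $S^\vee$ with an ideal $\fc$ of $S$, contained
in $A\otimes_BA$. The ideal $\fc$ is independent of the choice, and is
stable under $G\times G$. Stability under left translations implies
that $\fc\,(\cO(G)\otimes A)$ is extended from an ideal of $A$,
which must be $I^d$ as one sees by applying the counit.
By faithful flatness, $\fc=I^dS$.

The inclusions $\fc\subset A\otimes_BA$ and $A\otimes_BA\subset S$
are transposes of each other. So they have the same determinant
ideal, and its square is $I^{Nd}$. By Lemma \ref{lem:S}, this ideal
is generated by the minors in question.
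\end{proof}

\begin{remark}\label{rem:field}
From now on, we assume that \emph{$k$ is finitely generated over an
algebraically closed subfield $k_0$}, and we let $n$ be the
transcendence degree of $K$ over $k_0$. We will prove the results of
the introduction in this setting; the case stated there is $k=k_0$.

Every field reduces to this setting. Indeed, $G$, $X$ and $D$ descend
to a finitely generated subfield $k_1\subset k$, and the descended
variety is $G$-normal. The formation of $G\cdot D$, $E$ and $s$
commutes with this extension of scalars, so $e$, $d$, $H$ and $\nu$
are unchanged. The separable algebraic extension
$k_1\bar{\bF}_p/k_1$ preserves $G$-normality \cite[Prop.~4.9]{Br24},
as well as these invariants along each component of the divisor.
So Theorem \ref{thm:local} (i) holds over any field, and so does
(\ref{eqn:main}) with the $q_i$ computed on any such model. We do not
compare the $q_i$ of different models.
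\end{remark}

\section{Tubular neighborhoods}
\label{sec:tubes}

Let $C$ be an algebraic closure of $L$. Extend $v$ to a valuation of
$C$ with center $D$ on $X$. It has value group $\bQ$, valuation ring
$\cO_C$ and residue field $\bk$. Choose a multiplicative system of
roots $y^\lambda\in C$, $\lambda\in\bQ$. Let
\[ K_C=C\otimes_{k_0}K,\qquad L_C=C\otimes_{k_0}L,\qquad
F=\Frac(K_C),\qquad L_F=F\otimes_KL. \]
These are domains, since $k_0$ is algebraically closed. The first
factor $C$ serves as a field of constants, and $G$ acts through
the second factor. The product map is denoted by $\ev:L_C\to C$.

Put $y_1=y$, and let $y_2,\ldots,y_n\in B$ lift a separating
transcendence basis of $\kappa/k_0$. Then $B$ is essentially \'etale
over $k_0[y_1,\ldots,y_n]$. So there is a unique $k_0$-homomorphism
$\tau:B\to B[[\eps_1,\ldots,\eps_n]]$ which lifts the identity and
satisfies $\tau(y_i)=y_i(1+\eps_i)$. It extends to $K$, and
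\begin{equation}\label{eqn:taylor}
\tau(b)/b\in1+(\eps)B[[\eps]]\qquad(b\in K^\times).
\end{equation}
By linearity we obtain $\tau:K_C\to C[[\eps]]$, which sends
$y_i^{-1}\otimes y_i-1$ to $\eps_i$. We thus view $C[\eps]$ as
a subring of $K_C$. As $K_C$ is algebraic over it, $\tau$ is
injective.

For $a\in K_C$ with $\tau(a)=\sum_ma_m\eps^m$ and any real
$\rho\geq0$, set
\[ v_\rho(a)=\min_m\big(v(a_m)+\rho\,|m|\big). \]
The $v(a_m)$ lie in a discrete set which is bounded below.
So the minimum exists, and $v_\rho$ extends to a valuation of $F$.
By (\ref{eqn:taylor}), it restricts to $v$ on $1\otimes K$.

Let $w_\rho$ be the minimum of the extensions of $v_\rho$ to the field
$L_F$. If $f$ has characteristic polynomial $T^N+\sum c_lT^{N-l}$
over $F$, then
\begin{equation}\label{eqn:charpoly}
w_\rho(f)=\min_lv_\rho(c_l)/l.
\end{equation}
Guided by Lemma \ref{lem:dvr} (ii), we define
\[ v_\rho(f)=\min_jw_\rho(\partial_jf)\qquad(f\in L_F). \]
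This is a value function on the $F$-vector space $L_F$. It extends
$v_\rho$ on $F$ and $\ord$ on $1\otimes L$, and satisfies
\[ v_\rho(fg)\geq v_\rho(f)+v_\rho(g),\qquad
v_\rho(\partial_jf)\geq v_\rho(f),\qquad w_\rho(f)\geq v_\rho(f). \]
We extend it to $\cO(G)\otimes_kL_F$ by taking the minimum over
coordinates. For nonzero $f\in L_C$, the $c_l$ lie in $K_C$.
It follows that \emph{the function $\rho\mapsto v_\rho(f)$ is
nondecreasing, concave and piecewise affine, with finitely many pieces
and rational coefficients}. Also, $v(\ev(f))\geq w_\rho(f)$, since
$\ev(c_l)$ is the constant term of $\tau(c_l)$.

\begin{lemma}\label{lem:orth}
There is a finite subdivision of $[0,\infty)$ into closed intervals
with rational endpoints (the last one unbounded), such that for each
interval, some $F$-basis of $L_F$ contained in $L_C$ is
orthogonal for all $v_\rho$ with $\rho$ in that interval.
\end{lemma}

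\begin{proof}
Fix a point of $[0,\infty]$ and a side of it. The germs of rational
affine functions on that side form an ordered group. Taking the germ
of $\rho\mapsto v_\rho(a)$ defines a valuation $v_*$ of $F$. Likewise,
we get $w_*$ and $v_*$ on $L_F$; by (\ref{eqn:charpoly}), $w_*$ is
the minimum of the extensions of $v_*\vert_F$.

We first find a basis orthogonal for $v_*$. The value of $\eps_1$ is
not torsion modulo $v(C^\times)$, and the residues of
$\eps_2/\eps_1,\ldots,\eps_n/\eps_1$ are algebraically independent over
$\bk$. Recall the generalized stability theorem
\cite[Thm.~1.1]{Kuhlmann}: a valued function field without
transcendence defect over a defectless field is defectless.
It applies to $F/C$. Thus, if $v_1,v_2,\ldots$ are the extensions of
$v_*$ to $L_F$, we may choose for each $v_a$ an orthogonal family, so
that these families have $N$ members in all.

Let $g$ belong to the family of $v_1$. The valuation rings of the
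$v_a$ are the localizations of the integral closure $\cO'$ of that of
$v_*$ at its maximal ideals $\fm_a$. Choose $m\geq2$ and $c\in F$ with
$v_1(g^m/c)=0$. Then choose $b\in\cO'$ such that $bg^m/c\in\cO'$,
$b\equiv1$ modulo $\fm_1$, and $b\in\fm_a$ for $a\neq1$. The element
$bg$ has the same initial form as $g$ for $v_1$, and
$v_a(bg)>v_1(bg)$ for $a\neq1$. Modifying all members in this way
gives a basis orthogonal for $w_*$. Now $(\partial_j)_j$ embeds
$(L_F,v_*)$ isometrically in a direct sum of copies of $(L_F,w_*)$.
By Gaussian elimination, a subspace of a space with an orthogonal
basis has one as well. This yields a basis $(f_i)$ orthogonal for
$v_*$, which we may take in $L_C$.

Let $J\subset(0,\infty)$ be the largest open interval which contains
our germ and on which all $v_\rho(f_i)$ are affine. We claim that
$(f_i)$ is orthogonal for each $\rho\in J$. Otherwise,
\[ v_\rho\big(\textstyle\sum a_if_i\big)>
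\min_i\big(v_\rho(a_i)+v_\rho(f_i)\big) \]
for some $a_i\in K_C$ and some $\rho\in J$, which may be taken
irrational by continuity. Replace $a_i$ with $0$ if it does not
achieve the minimum, and with the dominant homogeneous component of
$\tau(a_i)$ if it does. The inequality persists. For $a_i\neq0$,
the functions $v_\rho(a_i)+v_\rho(f_i)$ are now affine on $J$ with
rational coefficients, and agree at an irrational point. So they are
all equal to one function $\mu$. Then $v_\rho(\sum a_if_i)-\mu(\rho)$
is concave and nonnegative on $J$, and positive at some point.
Hence it is positive on all of $J$, contradicting orthogonality
for $v_*$.

By continuity, $(f_i)$ is also orthogonal at the finite endpoints of
$J$, and these are rational. We conclude by compactness of
$[0,\infty]$.
\end{proof}

Next we identify $v_0$. We write $\gr$ for associated graded rings;
in particular, $\gr K=\kappa[\bar y^{\pm1}]$ and
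$\gr L=\bigoplus_{m\in\bZ}I^m/I^{m+1}$.

\begin{lemma}\label{lem:zero}
Let $(c_a)$ be a finite family in $C$, orthogonal over $k_0$.
Then
\[ v_0\big(\textstyle\sum c_a\otimes f_a\big)
=\min_a\big(v(c_a)+\ord(f_a)\big)\qquad(f_a\in L). \]
In particular, the basis $(1\otimes u_i)$ is orthogonal for $v_0$.
\end{lemma}

\begin{proof}
Let $v'$ be an extension of $v\vert_K$ to $L$. The formula
$\min_a(v(c_a)+v'(f_a))$ defines a valuation $v\otimes v'$ on $L_C$,
since its graded ring $\gr C\otimes_{k_0}\gr_{v'}L$ is a domain.
On $K_C$ we have $v_0\geq v\otimes v$. Equality holds on $C[\eps]$,
where both sides are the Gauss valuation in the variables $1+\eps_i$.
The domain $\gr C\otimes_{k_0}\gr K$ is algebraic over the graded
ring of $C[\eps]$, and hence injects into $\gr_{v_0}K_C$.
So $v_0=v\otimes v$ on $K_C$, and each $v\otimes v'$ extends $v_0$.

This gives $w_0(\sum c_a\otimes f_a)\leq\min_a(v(c_a)+w(f_a))$,
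and the opposite inequality is clear. Applying this to the
$\partial_jf_a$ yields the formula. The last assertion follows, since
every finite-dimensional $k_0$-subspace of $C$ has an orthogonal basis.
\end{proof}

For rational $\rho>0$, the ring $\{v_\rho\geq0\}/\{v_\rho>0\}$ of $K_C$
is the polynomial ring $\bk[\xi_1,\ldots,\xi_n]$, where $\xi_i$ is the
class of $y^{-\rho}\eps_i$. The next lemma is the source of the group
structures in Theorem \ref{thm:local}.

\begin{lemma}\label{lem:trans}
Let $\rho>0$ be rational. Every translation of
$\Spec\bk[\xi]$ is induced by some $\sigma\otimes1$, where $\sigma$
is a $k_0$-automorphism of $C$ which preserves $v$ and acts trivially
on $\gr C$, and $\sigma\otimes1$ preserves $v_\rho$ on $L_C$.
\end{lemma}

\begin{proof}
Let $T_\rho$ be the set of $k_0$-embeddings $\iota:K\to C$ such that
$v(\iota(b)/b-1)\geq\rho$ for all $b\in K^\times$. Given $c\in C^n$ with
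all $v(c_i)\geq\rho$, the formula $\iota_c(b)=\tau(b)(c)$ embeds $K$ in
the completion of $C$. The image is algebraic over the field generated by
the $y_i(1+c_i)$, and hence lies in $C$. So $\iota_c\in T_\rho$ by
(\ref{eqn:taylor}). Every $\iota\in T_\rho$ has this form: as $B$ is
unramified over $k_0[y_1,\ldots,y_n]$, two homomorphisms $B\to\cO_C$
which agree on the $y_i$ and on residues are equal. Since $\bk$ is
infinite, it follows that
\begin{equation}\label{eqn:max}
v_\rho(a)=\min_{\iota\in T_\rho}v\big(a(\iota)\big)\qquad(a\in K_C),
\end{equation}
where $(c'\otimes b)(\iota)=c'\iota(b)$. In particular, $v_\rho$ does
not depend on the $y_i$.

By transcendence degree, $C$ is algebraic over $\iota_c(K)$.
So $\iota_c$ extends to an automorphism $\sigma$ of $C$. The
extensions of $v\vert_K$ to $C$ are conjugate, so we may assume that
$\sigma$ preserves $v$. It then acts on $\gr C$, trivially on $\gr K$.
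The decomposition group of $C/K$ maps onto ${\rm Aut}(\bk/\kappa)$,
and the inertia group maps onto $\Hom(\bQ/\bZ,\bk^\times)$
\cite[\S\S 5.2, 5.3]{EP}. Composing $\sigma$ with an element of the
decomposition group, we may thus assume that it acts trivially on
$\gr C$.

Since $\sigma\vert_K\in T_\rho$, we have $\sigma^{-1}T_\rho=T_\rho$.
So $\sigma\otimes1$ preserves $v_\rho$ on $K_C$ by (\ref{eqn:max}),
and on $L_C$ by (\ref{eqn:charpoly}), as it commutes with the
$\partial_j$. Finally, it sends $1+\eps_i$ to $(1+\eps_i)/(1+c_i)$.
So it translates $\xi_i$ by the residue of $-y^{-\rho}c_i$, which is
arbitrary.
\end{proof}

\section{Local structure in codimension 1}
\label{sec:local}

Throughout this section, $\rho\geq0$ is rational. Denote by $P_\rho$
and $R_\rho$ the rings $\{v_\rho\geq0\}/\{v_\rho>0\}$ of $K_C$ and of
$L_C$. Then $G$ acts on the $P_\rho$-algebra $R_\rho$, and we set
\[ Z_\rho=\Spec(R_\rho)\stackrel{\varphi}{\longrightarrow}
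V_\rho=\Spec(R_\rho^G)\stackrel{\psi}{\longrightarrow}
\Theta_\rho=\Spec(P_\rho). \]
The map $\ev$ defines a $\bk$-point of $Z_\rho$. Let
$H^\rho\subset G_{\bk}$ be its stabilizer, and $o$ its image in
$V_\rho$ or $\Theta_\rho$. As $v_\rho$ is nondecreasing in $\rho$,
we have equivariant morphisms $Z_{\rho'}\to Z_\rho$ preserving base
points for $\rho'>\rho$. Hence $H^{\rho'}\subset H^\rho$.

If $\rho>0$, then $P_\rho=\bk[\xi]$ and $o$ is the origin.
Also, $a\otimes1$ and $1\otimes a$ have the same class for all
$a\in k$, so that $G_{\bk}$ acts on the $\bk$-scheme $Z_\rho$.
If $\rho=0$, then Lemma \ref{lem:zero} gives
\[ P_0=\bk\otimes_{k_0}\gr K,\qquad R_0=\bk\otimes_{k_0}\gr L. \]
Since $\Spec(\gr L)$ is the normal bundle to $G\cdot D$ minus its
zero section, we have $H^0=U$. In both cases, the classes $\xi_i$ of the
$y^{-\rho}\eps_i$ are regular parameters of $\Theta_\rho$ at $o$.

We drop the index $\rho$ when it is fixed. The algebra
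$\tilde R=R\otimes_P\Frac(P)$ is the ring
$\{v_\rho\geq0\}/\{v_\rho>0\}$ of $L_F$. It contains $R$, and has
dimension $N$ over $\Frac(P)$ by Lemma \ref{lem:orth}.
The definition of $v_\rho$ shows that
\begin{equation}\label{eqn:red}
\text{if $f\in\tilde R$ and all the $\partial_jf$ are nilpotent,
then $f=0$.}
\end{equation}
In particular, $R^G$ is reduced.

\begin{proposition}\label{prop:structure}
\begin{enumerate}
\item[{\rm (i)}] $R$ is finite over $P$. If $\rho>0$, it consists of
those $f\in\tilde R$ such that all the $\partial_jf$ are integral
over $P$.
\item[{\rm (ii)}] $V$ is regular, and $\psi$ is flat and purely
inseparable. Its fibre at $o$ has coordinate ring
$\bk[z_1,\ldots,z_n]/(z_i^{q_i})$, for unique powers
$q_1\geq\cdots\geq q_n\geq1$ of $p$. If $\rho>0$, then $\psi$ is an
isogeny of smooth algebraic groups. If $\rho=0$, then exactly $r$
of the $q_i$ exceed $1$.
\item[{\rm (iii)}] $\varphi$ is flat, its geometric fibres are
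orbits, and $|H^\rho|=h\prod q_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q$ be the largest power of $p$ dividing $|G|$. Let $f\in L_C$
with $v_\rho(f)\geq0$ and with invariant class $\bar f$. The
characteristic polynomial of $\alpha^*(f)\in\cO(G)\otimes_kL_C$ over
$L_C$ has invariant coefficients \cite[\S 12]{Mumford}; they lie in
$K_C$ and have $v_\rho\geq0$. This polynomial reduces to
$(T-\bar f)^{|G|}$, whence $\bar f^q\in P$. Therefore,
\begin{equation}\label{eqn:insep}
P\subset R^G\subset P^{1/q}.
\end{equation}
So $\tilde R^G$ is a field. It follows that a proper $G$-stable ideal
of $\tilde R$ is nilpotent, and hence zero by (\ref{eqn:red}).
By Lemma \ref{lem:simple}, the inclusion
\begin{equation}\label{eqn:end}
\textstyle\sum_jR\,\partial_j\subset\End_{R^G}(R)
\end{equation}
becomes an equality on $\tilde R$.

Assume that $\rho>0$. Let $R'$ be the set of those $f\in\tilde R$ with
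all $\partial_jf$ integral over $P$. Then $R\subset R'$ by
(\ref{eqn:charpoly}). By (\ref{eqn:red}), $R'$ embeds in a finite
sum of copies of the integral closure of $P$ in $\tilde R_{\rm red}$;
so it is finite over $P$. By Lemma \ref{lem:trans}, every translation
of $\Theta$ lifts to a $G$-automorphism of $Z$. Thus the support of the
torsion module $R'/R$ is translation invariant, and hence empty.
This proves (i).

The subalgebra $R^G$ of $P^{1/q}=\cO(\bG_a^n)$ is stable under
translations. So $V$ is a quotient group of $\bG_a^n$, and $\psi$ is an
isogeny with infinitesimal kernel. The coordinate ring of an
infinitesimal group scheme over a perfect field is a truncated
polynomial ring \cite[III.3.6.3]{DG}; this gives (ii). Our
automorphisms act transitively on $V(\bk)$. Hence $\varphi$ is flat by
generic flatness, and (\ref{eqn:end}) is an equality.

Assume that $\rho=0$. By (\ref{eqn:insep}), every nonzero homogeneous
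element of $(\gr L)^G$ is invertible. So this ring has the form
$\kappa'[t^{\pm1}]$ for a finite extension $\kappa'/\kappa$, and all
graded modules over it or over $\gr K$ are free. Thus $V$ is regular,
$\varphi$ and $\psi$ are finite flat, and (\ref{eqn:end}) is again an
equality. Let $L_0/K_0$ be the extension of fraction fields of
$(\gr L)^G\supset\gr K$; by definition, $r$ is its minimal number of
generators. Since it is purely inseparable,
$L_0\otimes_{K_0}\bar K_0$ is a ring of the form
$\bar K_0[z_1,\ldots,z_r]/(z_i^{q_i})$ with all $q_i>1$, by
the structure theorem of Pickert (see \cite{Rasala}). The grading
identifies this ring with the scalar extension of the fibre at $o$,
that is, at $\bar y=1$. Two finite $\bk$-algebras which become
isomorphic over a larger field are isomorphic. Also, $r\leq n$ since
$V$ is regular of dimension $n$ at $o$. This proves (i) and (ii).

In both cases, equality in (\ref{eqn:end}) shows that the geometric
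fibres of $\varphi$ are $G$-simple, and hence are orbits. Counting
degrees gives $N=[G_{\bk}:H^\rho]\prod q_i$, which completes (iii).
\end{proof}

To let $\rho$ vary, we use the following criterion.

\begin{lemma}\label{lem:root}
Let $\rho>0$, let $q$ be a power of $p$, and let $\ell$ be a linear form
with coefficients in $\cO_C$. If some $f\in L_C$ satisfies
\[ v_\rho\big(f^q-\ell(\eps)\big)>\rho,\qquad
v_\rho\big(\alpha^*(f)-1\otimes f\big)>\rho/q, \]
then the reduction $\bar\ell(\xi)$ is a $q$th power in $R_\rho^G$.
\end{lemma}

\begin{proof}
If $\lambda=v_\rho(f)<\rho/q$, then the class of $y^{-\lambda}f$ is
a nonzero nilpotent invariant, which is impossible. So the class of
$y^{-\rho/q}f$ is defined; it is invariant and has $q$th power
$\bar\ell(\xi)$.
\end{proof}

\begin{proposition}\label{prop:right}
Let $\rho_0\geq0$ be rational and $q_i=q_i(\rho_0)$. For $\rho>\rho_0$
close to $\rho_0$, we have $H^\rho=H^{\rho_0}$, $q_i(\rho)=q_i$, and
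\begin{equation}\label{eqn:V}
R_\rho^G=\bk[\ell_1^{1/q_1},\ldots,\ell_n^{1/q_n}]
\end{equation}
for some basis $\ell_1,\ldots,\ell_n$ of the linear forms in $\xi$.
\end{proposition}

\begin{proof}
Choose regular parameters $\phi_i$ of $V_{\rho_0}$ at $o$ which lift the
$z_i$. The ideal of the fibre contains the $\phi_i^{q_i}$, and is
generated by them in view of its colength. It is also generated by
the $\xi_j$. After multiplying the $\phi_i$ by local units, we may
therefore write in $R_{\rho_0}^G$:
\[ \phi_i^{q_i}=\textstyle\sum_j(\bar a_{ij}+\gamma_{ij})\,\xi_j,
\qquad(\bar a_{ij})\in\GL_n(\bk),\quad\gamma_{ij}(o)=0. \]
Lift $\phi_i$, $\gamma_{ij}$ to $f_i,g_{ij}\in L_C$, and $\bar a_{ij}$ to
$a_{ij}\in\cO_C$. There is $\eta>0$ such that
\[ f_i^{q_i}-\textstyle\sum_j(a_{ij}+g_{ij})\,y^{-\rho_0}\eps_j
\qquad\text{and}\qquad\alpha^*(f_i)-1\otimes f_i \]
have $v_\rho\geq\eta$ for $\rho=\rho_0$, and hence for all
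$\rho\geq\rho_0$.

By (\ref{eqn:insep}), some power of $\gamma_{ij}$ lies in $P_{\rho_0}$
and vanishes at $o$. So it maps to $0$ in $P_\rho$ for $\rho>\rho_0$.
As $R_\rho^G$ is reduced, $\gamma_{ij}$ maps to $0$ as well, that is,
$v_\rho(g_{ij})>0$. Thus, for $\rho_0<\rho<\rho_0+\eta$, Lemma
\ref{lem:root} applies to $y^{\rho_0/q_i}f_i$. It shows that
$\ell_i=\sum_j\bar a_{ij}\xi_j$ has a $q_i$th root in $R_\rho^G$.

So $\psi$ has degree at least $\prod q_i$ at $\rho$, which means that
$|H^\rho|\geq|H^{\rho_0}|$. Since $H^\rho\subset H^{\rho_0}$, equality
holds. Hence both sides of (\ref{eqn:V}) have the same fraction field.
They are equal, as the right-hand side is normal.
\end{proof}

For each interval of Lemma \ref{lem:orth}, fix an orthogonal basis
$(f_i)$ and put $\det(f/u)\in K_C$ for its determinant relative to
$(1\otimes u_i)$. Express the $f_if_j$ and $\partial_jf_i$ in the
basis $(f_i)$, and write each coefficient as a fraction of elements
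of $K_C$. We refine the subdivision so that $v_\rho$ is affine on each
interval at all nonzero numerators and denominators, at $\det(f/u)$,
and at the $f_i$. Let $J$ be the interior of one of these intervals,
and write $v_\rho(f_i)=\lambda_i+\beta_i\rho$ on $J$. The classes
$\bar f_i$ of the $y^{-\lambda_i-\beta_i\rho}f_i$ form a basis of
$\tilde R_\rho$.

\begin{proposition}\label{prop:product}
The $G$-scheme $Z_\rho$ over $\bA^n$ is independent of $\rho\in J$, up
to isomorphism. Setting $\deg(\xi_i)=1$ and $\deg(\bar f_i)=\beta_i$
makes $R_\rho$ a $\bQ$-graded algebra, and
\[ R_\rho\simeq\cO(G_{\bk}/H^\rho)\otimes_{\bk}
\bk[\ell_1^{1/q_1},\ldots,\ell_n^{1/q_n}] \]
as graded $G$-algebras over $P$, the first factor being of degree $0$.
\end{proposition}

\begin{proof}
Let $a\in K_C$ with $v_\rho(a)=\lambda+\beta\rho$ on $J$. Only terms
of degree $\beta$ of $\tau(a)$ can be dominant at a point of $J$.
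So the class of $y^{-\lambda-\beta\rho}a$ is a homogeneous polynomial
of degree $\beta$ in $\xi$, independent of $\rho$. Next, the structure
constants for the basis $(y^{-\lambda_i-\beta_i\rho}f_i)$ have
valuations which are nonnegative affine functions on $J$. Each is thus
identically zero or everywhere positive. Hence the coefficients of
$\bar f_l$ in $\bar f_i\bar f_j$ and in $\partial_j\bar f_i$ are
independent of $\rho$. They are homogeneous rational functions, of
respective degrees $\beta_i+\beta_j-\beta_l$ and $\beta_i-\beta_l$.
So $\tilde R$ is independent of $\rho$, and so is $R$ by Proposition
\ref{prop:structure} (i). In particular, (\ref{eqn:V}) holds
throughout $J$.

Choose $b\geq1$ such that all $b\beta_i$ are integers. For
$t\in\bk^\times$, the substitution $\xi_i\mapsto t^b\xi_i$,
$\bar f_i\mapsto t^{b\beta_i}\bar f_i$ is a $G$-automorphism of
$\tilde R$. It preserves $R$, by Proposition \ref{prop:structure} (i)
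again. So the nonzero ideal of $P$ which carries $R$ into
$\bigoplus P\bar f_i$ is homogeneous, and it follows that $R$ is
graded. The $\partial_j$ have degree $0$. A homogeneous element of
negative degree is integral over $P$, and hence nilpotent; by
(\ref{eqn:red}), no such element is nonzero.

Let $\fm\subset R^G$ be the ideal of $o$. Then
$R/\fm R=\cO(G_{\bk}/H^\rho)$ is graded and $G$-simple, so its part of
positive degree vanishes. Thus the subalgebra $R_{(0)}\subset R$ of
degree $0$ maps isomorphically to $R/\fm R$. The product map
$R_{(0)}\otimes_{\bk}R^G\to R$ is surjective by the graded Nakayama
lemma, and bijective by comparing ranks.
\end{proof}

\begin{proposition}\label{prop:unip}
If the action is generically free, then $U$ is unipotent.
\end{proposition}

\begin{proof}
Embed $G$ in some $\GL_m$. The variety $X^\#=\GL_m\times^GX$ is normal
\cite[Lem.~4.1]{Br}. It contains the prime divisor
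$D^\#=\GL_m\times^G(G\cdot D)$, which is the schematic image of
$\GL_m\times D$. The regular loci of $X^\#$ and $D^\#$, and the free
locus of $X^\#$, are stable under $\GL_m$. Shrinking $Y$ around
the generic point of $E$, we may thus assume that $X^\#$ and $D^\#$ are
regular, and that $\GL_m$ acts freely outside $D^\#$.

Both schemes remain regular after the base change from $k_0$ to
$\bk$. The geometric generic point of $D$ becomes a rational point
with stabilizer $H$. Suppose that $U$ contains a nontrivial
diagonalizable subgroup scheme $M$. The completed local ring at
our point has regular parameters which are eigenvectors of $M$, the
first one being an equation of $D^\#$. This parameter is invariant,
since $\nu$ is trivial on $M$. So $M$ fixes pointwise the formal arc
defined by the other parameters, and this arc is not contained in
$D^\#$; a contradiction. Finally, an affine algebraic group over an
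algebraically closed field without nontrivial diagonalizable subgroups
is unipotent \cite[Exp.~XVII, Thm.~4.6.1]{SGA3}.
\end{proof}

By Propositions \ref{prop:right} and \ref{prop:product}, $H^\rho$ and
the $q_i(\rho)$ are constant on each interval of our subdivision,
its right endpoint being removed. This proves Theorem \ref{thm:local},
except for the values of $q_i(\rho)$ at large $\rho$, which are
obtained below.

\section{The Hurwitz formula}
\label{sec:hurwitz}

For any basis $f=(f_i)$ of $L_F$ and any real $\rho\geq0$, put
\[ \delta_f(\rho)=\frac de+\frac2N\Big(v_\rho\big(\det(f/u)\big)
-\sum_iv_\rho(f_i)\Big). \]
If $f$ is orthogonal for $v_\rho$, then expanding determinants gives
$\delta_f(\rho)\leq\delta_{f'}(\rho)$ for every basis $f'$. So all
orthogonal bases yield the same value, which we denote by
$\delta(\rho)$. The function $\delta$ is continuous and piecewise
affine by Lemma \ref{lem:orth}. Moreover, Lemmas \ref{lem:zero} and
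\ref{lem:dvr} (iii) give
\begin{equation}\label{eqn:delta0}
\delta(0)=\frac{d-e+1}{e}.
\end{equation}

\begin{lemma}\label{lem:infty}
We have $\delta(\rho)=0$ for large $\rho$.
\end{lemma}

\begin{proof}
The $N\times N$ minors of $(\partial_jf_i)$ are those of
$(\partial_ju_i)$ multiplied by $\det(f/u)$, and they satisfy
$w_\rho\geq\sum v_\rho(f_i)$. Together with Proposition \ref{prop:det},
this yields $\delta\geq0$.

The vectors $(\ev(\partial_ju_i))_j\in C^{|G|}$ are linearly
independent. Choose a basis $f$ of the $C$-span of the $1\otimes u_i$
such that the vectors $(\ev(\partial_jf_i))_j$ are orthogonal and of
value $0$. Then $v(\det(f/u))=-Nd/2e$, by Proposition \ref{prop:det}
again. It suffices to show that $v_\rho(f_i)\geq0$ for large $\rho$,
since this implies $\delta\leq\delta_f\leq0$.

Let $c_l\in K_C$ be the coefficients of the characteristic polynomial
of $\partial_jf_i$. The $\ev(c_l)$ are the coefficients of its
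characteristic polynomial in $C\otimes_KL$. The roots of the latter are
the values of $\partial_jf_i$ at the $C$-points of the generic fibre of
$\pi$. These points form one orbit of $G(C)=G(\cO_C)$. So the roots are
$\cO_C$-linear combinations of the $\ev(\partial_{j'}f_i)$, and lie in
$\cO_C$. Thus the constant term of $\tau(c_l)$ lies in $\cO_C$. Hence
$v_\rho(c_l)\geq0$ for large $\rho$, and we conclude by
(\ref{eqn:charpoly}).
\end{proof}

\begin{proposition}\label{prop:slope}
On each interval $J$ as in Proposition \ref{prop:product}, the
function $\delta$ has slope $-\sum_i(1-1/q_i)$.
\end{proposition}

\begin{proof}
Fix a rational $\rho\in J$. Let $a=\det(f/u)$, and let $\beta$ be the
slope of $v_\rho(a)$ on $J$. The slope of $\delta$ is
$\frac2N(\beta-\sum\beta_i)$. The class $\bar a$ of $y^{-v_\rho(a)}a$
is a homogeneous polynomial of degree $\beta$ in $\xi$.

By Proposition \ref{prop:product}, the $P$-module $R$ has a homogeneous
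basis $g=(g_i)$, consisting of the products of a basis of
$\cO(G_{\bk}/H^\rho)$ with the monomials $\prod\ell_i^{m_i/q_i}$,
$0\leq m_i<q_i$. Hence
\[ \sum_i\deg(g_i)=\frac N2\sum_i\Big(1-\frac1{q_i}\Big). \]
The rational function $\bar b=\det(\bar f/g)$ is homogeneous of degree
$\sum\beta_i-\sum\deg(g_i)$. So it suffices to show that
$\bar a/\bar b$ is constant.

Let $\sigma$ be one of the automorphisms of Lemma \ref{lem:trans}.
It fixes the $1\otimes u_i$, and hence $\det(\sigma f/f)=\sigma(a)/a$.
As $\sigma$ is trivial on $\gr C$, this reduces to
$\det(\sigma\bar f/\bar f)=\sigma(\bar a)/\bar a$. On the other hand,
\[ \det(\sigma\bar f/\bar f)=\det(\sigma g/g)\,\sigma(\bar b)/\bar b, \]
and $\det(\sigma g/g)\in P^\times=\bk^\times$. So the divisor of
$\bar a/\bar b$ on $\bA^n$ is invariant under all translations.
It is therefore zero.
\end{proof}

\noindent\emph{Proof of Theorems \ref{thm:local} and \ref{thm:hurwitz}.}
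Lemma \ref{lem:infty} and Proposition \ref{prop:slope} show that all
$q_i(\rho)$ equal $1$ for large $\rho$. This completes the proof of
Theorem \ref{thm:local}. They also give
$\delta(0)=\int_0^\infty\sum_i(1-1/q_i(\rho))\,d\rho$, which is
(\ref{eqn:main}) in view of (\ref{eqn:delta0}). The other assertions of
Theorem \ref{thm:hurwitz} were obtained in Section \ref{sec:dual}.
\qed

\medskip

\noindent\emph{Proof of Corollary \ref{cor:hilbert}.}
Let $r(\rho)$ be the number of indices $i$ with $q_i(\rho)>1$.
This is a right continuous step function, and $r(0)=r$. We claim
that it is nonincreasing.

For rational $\rho>0$, the linear forms $\ell$ such that
$d(\psi^*\ell)$ vanishes at $o$ form a space of dimension $r(\rho)$.
Since $d(\psi^*\ell)$ is an invariant form on the smooth group
$V_\rho$, these are exactly the linear forms which are $p$th powers in
$R_\rho^G$. Lifting a $p$th root of such a form and multiplying by
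$y^{\rho/p}$, we obtain $f\in L_C$ which satisfies the inequalities of
Lemma \ref{lem:root} for $q=p$. They remain valid at all nearby
$\rho'$. So $r(\rho')\geq r(\rho)$ for such $\rho'$, which implies the
claim.

In particular, $d=e-1$ if and only if $r=0$, that is, $|U|=h$.
For a generically free action, this means that $H$ is linearly
reductive, by Theorem \ref{thm:local} (i). Now let $r\geq1$.
Then $\prod_{i\leq r}q_i=|H^\rho|/h$ and
\[ 1-\prod_{i\leq r}q_i^{-1}\;\leq\;\sum_{i\leq r}(1-q_i^{-1})
\;\leq\;r\Big(1-\prod_{i\leq r}q_i^{-1/r}\Big). \]
Equality holds on the left if and only if $r(\rho)\leq1$. Integrating
gives the desired inequalities and the first equality case. For the
sharpness of the upper bound, take all $Q_i$ equal and all $m_i$ equal
in Example \ref{ex:types}.
\qed

\section{Examples}
\label{sec:ex}

In this section, $k$ is algebraically closed. We begin with a family
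in which the invariants can be computed by hand.

\begin{example}\label{ex:types}
For $i=1,\ldots,r$, choose a power $Q_i>1$ of $p$, an integer
$m_i\geq1$, and $c_i\in\{0,1\}$. Let $G_i\subset\bG_a$ be the kernel of
$T^{Q_i}-c_iT$; it is either constant or infinitesimal. Let
$G=\prod G_i$ act on $X=\bA^{r+1}$ by
\[ g\cdot(t,x_1,\ldots,x_r)=(t,\,x_1+g_1t^{m_1},\ldots,x_r+g_rt^{m_r}). \]
The quotient is $\bA^{r+1}$, with coordinates $y_1=t$ and
$y_{i+1}=x_i^{Q_i}-c_it^{m_i(Q_i-1)}x_i$. For the divisor $D=\{t=0\}$,
we have $e=1$ and $H=U=G_{\bk}$.

Let $f_i=1\otimes x_i-x_i\otimes1$. Then
$\alpha^*(f_i)-1\otimes f_i$ has value $m_i$, and
\[ v_\rho\big(f_i^{Q_i}-c_i(1\otimes t)^{m_i(Q_i-1)}f_i
-y_{i+1}\eps_{i+1}\big)>\rho. \]
Hence $v_\rho(f_i)\geq\min(\rho/Q_i,m_i)$. If $\rho<m_iQ_i$, then
$\xi_{i+1}$ is a $Q_i$th power on $V_\rho$ by Lemma \ref{lem:root}.
If $\rho\geq m_iQ_i$, then $t^{-m_i}f_i$ defines a function on $Z_\rho$
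which $G$ translates by $g_i$, so that $g_i=0$ on $H^\rho$. Comparing
orders, we see that $H^\rho$ is the product of the $(G_i)_{\bk}$ with
$m_iQ_i>\rho$, and the $q_i(\rho)>1$ are the corresponding $Q_i$.
So (\ref{eqn:main}) gives $d=\sum m_i(Q_i-1)$. When all $c_i=1$, this
is indeed the order of the Jacobian determinant.
\end{example}

\begin{example}\label{ex:no}
The above example (with an extra invariant coordinate in the first case)
gives three actions of $G=(\bZ/p\bZ)^2$ on $\bA^3$, all with $e=1$:
\[
\begin{array}{c|c|c|c|c}
 & (Q_i) & (m_i) & \text{jump of } H^\rho & d\\ \hline
{\rm (a)} & (p^2) & (1) & p^2 & p^2-1\\
{\rm (b)} & (p,p) & (p,p) & p^2 & 2p(p-1)\\
{\rm (c)} & (p,p) & (1,1) & p & 2(p-1)
\end{array}
\]
The actions (a) and (b) have the same filtration $(H^\rho)$.
In (a) and (c), every nontrivial element has fixed point scheme $D$,
so the filtrations in the lower numbering agree. Thus neither
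filtration determines $d$, even together with $e$.
\end{example}

\begin{example}\label{ex:stab}
Theorem \ref{thm:local} (i) is optimal. Let $H$ be an extension of
$\bfmu_m$ by a finite unipotent group scheme $U$. Then
$H=U\rtimes\bfmu_m$ by \cite[IV.2.3.5]{DG}. Choose a faithful
representation in which $U$ lies in the upper unitriangular group $W$
and $\bfmu_m$ is diagonal. The action of $\bfmu_m$ extends to
a one-parameter subgroup
$\lambda(t)={\rm diag}(t^{a_1},t^{a_2},\ldots)$ with $a_1<a_2<\cdots$.
Then
\[ u\zeta\cdot(x,t)=
\big(\lambda(\zeta t)^{-1}u\lambda(\zeta t)\,x,\;\zeta t\big) \]
defines an action of $H$ on the smooth variety $W\times\bA^1$.
Over $t\neq0$, this is left multiplication in $W\rtimes\bG_m$, and hence
is free. The divisor $\{t=0\}$ is fixed pointwise.
\end{example}

\begin{example}\label{ex:fact}
The factorization in \cite[Thm.~1 (ii)]{Br} does not extend to all
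commutative groups; this is why Theorem \ref{thm:local} is stated for
degenerations. Let $G=\bfmu_p\times\bZ/p\bZ$ act on the curve $X$ with
equation $u^p(1-t^{p-1})=1$, via
\[ (\zeta,a)\cdot(t,u)=\big(t/(1+at),\;\zeta u(1+at)\big). \]
As $X$ is a $\bfmu_p$-torsor over a smooth curve, it is $G$-normal.
The point $(0,1)$ has stabilizer $H=\bZ/p\bZ$. At its image, the curve
$X/H$ is smooth with local coordinate $tu$, which has weight $1$ for
$G/H=\bfmu_p$. So $X/H\to Y$ is not a $G/H$-torsor near that point.
\end{example}

\begin{thebibliography}{SGA3}

\bibitem[AS]{AS} A.~Abbes, T.~Saito,
\emph{Ramification of local fields with imperfect residue fields},
Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[Br24]{Br24} M.~Brion,
\emph{Actions of finite group schemes on curves},
Pure Appl. Math. Q. \textbf{20} (2024); arXiv:2207.08209.

\bibitem[Br]{Br} M.~Brion,
\emph{Equivariantly normal varieties for diagonalizable group actions},
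arXiv:2405.12020.

\bibitem[CR]{CR} J.~Carvajal-Rojas,
\emph{Finite torsors over strongly $F$-regular singularities},
\'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022).

\bibitem[CTT]{CTT} A.~Cohen, M.~Temkin, D.~Trushin,
\emph{Morphisms of Berkovich curves and the different function},
Adv. Math. \textbf{303} (2016), 800--858.

\bibitem[DG]{DG} M.~Demazure, P.~Gabriel,
\emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[dS]{dS} B.~de Smit,
\emph{The different and differentials of local fields with imperfect
residue fields}, Proc. Edinburgh Math. Soc. \textbf{40} (1997), 353--365.

\bibitem[EP]{EP} A.~J.~Engler, A.~Prestel,
\emph{Valued fields}, Springer, 2005.

\bibitem[FMM]{FMM} P.~Fong, M.~Maccan, L.~Modin,
\emph{Generalizations of Igusa surfaces}, arXiv:2611.12201.

\bibitem[Hu]{Huang} Y.~Huang,
\emph{Maximal models of torsors over a local field}, arXiv:1911.02267.

\bibitem[Ku]{Kuhlmann} F.-V.~Kuhlmann,
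\emph{Elimination of ramification I: the generalized stability theorem},
Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem[MT]{MT} G.~Mart\'inez-N\'u\~nez, R.~Terpereau,
\emph{Classification of equivariantly normal curves via
Altmann--Hausen--S\"uss theory}, arXiv:2607.06494.

\bibitem[Mu]{Mumford} D.~Mumford,
\emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Ra]{Rasala} R.~Rasala,
\emph{Inseparable splitting theory},
Trans. Amer. Math. Soc. \textbf{162} (1971), 411--448.

\bibitem[Sa]{Saito} T.~Saito,
\emph{Wild ramification and the characteristic cycle of an
$\ell$-adic sheaf}, J. Inst. Math. Jussieu \textbf{8} (2009), 769--829.

\bibitem[Se]{Serre} J.-P.~Serre,
\emph{Local fields}, Springer, 1979.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck,
\emph{Sch\'emas en groupes II},
Lecture Notes in Math. \textbf{152}, Springer, 1970.

\bibitem[Za]{Za} G.~Zalamansky,
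\emph{Ramification of inseparable coverings of schemes and application
to diagonalizable group actions}, arXiv:1603.09284.

\end{thebibliography}

\end{document}
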